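# BKP Hierarchy, Low-Order Correlators, and a Closed Formula for Connected Bosonic $N$-Point Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the connected $n$-point functions and the affine coordinates of an arbitrary BKP tau-function by closed formulas in its correlators of order at most five. This removes the fermionic data from the formula of Wang and Yang, and inverts that formula. We prove that five is optimal, and that three suffices for a very general tau-function. Order four and one further number suffice unless the three-point function vanishes, and we classify the tau-functions for which it does.

## 1. Introduction

Many invariants in enumerative geometry are Taylor coefficients of the logarithm of a tau-function. The boson-fermion correspondence gives a way to compute them. Zhou [Zh] expressed the connected $n$-point functions of a KP tau-function as a sum over cycles, in terms of its affine coordinates on the Sato Grassmannian. Wang and Yang [WY1] proved the corresponding formula for the BKP hierarchy of [DJKM], and later treated diagonal 2-BKP tau-functions [WY2]. Zhang and Zhou [ZZ] obtained an equivalent BKP formula through the embedding into KP.

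The BKP formulas of [WY1, ZZ] take all affine coordinates as input. When the coordinate $a_{n,m}$ is read off from the tau-function, it involves correlators of order up to $n+m$. Cauchy data in the style of [NZ] also involve derivatives of unbounded order. One may ask whether correlators of bounded order already determine the others, and what the least bound is. This paper answers both questions.

Let $\tau(\boldsymbol t)$, $\boldsymbol t=(t_1,t_3,\dots)$, be a BKP tau-function with $\tau(0)=1$, and let $F=\log\tau$. Write $\partial_k=\partial/\partial t_k$, and let a prime denote $\partial_1$. All time indices are odd. Put
$$F_{k_1\cdots k_n}=\partial_{k_1}\cdots\partial_{k_n}F,\qquad W_n=\sum F_{k_1\cdots k_n}z_1^{-k_1}\cdots z_n^{-k_n},$$
$$\widehat W_n=W_n+\delta_{n,2}\frac{z_1z_2(z_1^2+z_2^2)}{2(z_1^2-z_2^2)^2}.$$
The number $F_{k_1\cdots k_n}(0)$ is a *correlator* of *order* $n$ and *weight* $\sum k_i$. Define series in one variable $z$ by
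$$N=\frac z2+W_1',\qquad M=\frac{3z^3}2+\partial_3W_1,\qquad r=\frac{N'}N,$$
$$p=\frac{M-N''}{3N}-2F_{11},\qquad q=p'+pr,\qquad s=p+\frac{N''}N.$$
For such a series write $f_i=f(z_i)$ and $\Delta f=f_2-f_1$. Put $T=W_2'/(N_1N_2)$, and define $X,Y,Z$ by
$$X\Delta p+Y\Delta r=2+\frac{W_2''}{N_1N_2}-\frac{r_1+r_2}2\,T,\tag{1.1}$$
$$X\Delta q+Y\Delta s=\frac{2W_2'''+\partial_3W_2}{3N_1N_2}+2(r_1+r_2)-\Big(2F_{11}+\frac{s_1+s_2}2\Big)T,\tag{1.2}$$
$$XZ=Y^2-\frac{T^2}4-\frac{\widehat W_2}{N_1N_2}.\tag{1.3}$$
Only derivatives of $F$ of order at most five occur here. Our main result is the following.

**Theorem 1.1.** *For every BKP tau-function, (1.1)–(1.3) have a unique solution. For all $n\ge2$ and all $\boldsymbol t$,*
$$\widehat W_n=-\frac12N_1\cdots N_n\sum_{\sigma}\operatorname{tr}\prod_{i=1}^nL(z_{\sigma(i)},z_{\sigma(i+1)}),\qquad L=\begin{pmatrix}\frac T2-Y&-Z\\X&\frac T2+Y\end{pmatrix},\tag{1.4}$$
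*where $\sigma$ runs over permutations with $\sigma(1)=1$, and $\sigma(n+1)=1$.*

The same data give the affine coordinates (Proposition 4.1). We can also say which low-order correlators are independent.

**Theorem 1.2.** *The correlators*
$$F_k,\quad F_{jk},\quad F_{1jk},\quad F_{3jk},\quad F_{11jk},\quad F_{1111k},\tag{1.5}$$
*with each unordered multi-index counted once, take any prescribed values for exactly one tau-function. All affine coordinates and all correlators are polynomials in them over $\mathbb Q$.*

Next we determine the orders that are needed.

**Theorem 1.3.**

1. *If the affine coordinates of $\tau$ are algebraically independent over $\mathbb Q$, then no other tau-function has the same correlators of order $\le3$. No tau-function is determined by its correlators of order $\le 2$.*
2. *If $\tau\neq\tilde\tau$ have the same correlators of order $\le4$ and the same $F_{11111}(0)$, then $W_3|_{\boldsymbol t=0}=0$ and $\tilde\tau(\boldsymbol t)=e^{2\sum F_k(0)t_k}\tau(-\boldsymbol t)$.*
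3. *For every $d$ there are two distinct tau-functions with the same correlators of order $\le4$ and the same correlators of weight $\le d$.*

So five cannot be lowered, even if finitely many further correlators are supplied. The pairs in part (2) are classified by Theorem 7.1. We do not classify the pairs that agree up to order four and differ in $F_{11111}(0)$.

The closest results of bounded order that we know concern reductions. The matrix-resolvent formula of Bertola, Dubrovin and Yang [BDY1] computes all KdV correlators from one series and its first two $t_1$-derivatives; see [BDY2] for Drinfeld–Sokolov hierarchies. We borrow from that method the frame formed by the wave function and its derivative. Writing Pfaffians through traces of $2\times2$ matrices goes back to Dyson [Dy]. Recovering a finite Pfaffian kernel from its correlation functions is studied in [BR].

Section 2 collects preliminaries, and §3 computes the fermionic two-point function in this frame. Theorems 1.1 and 1.2 are proved in §4. The three parts of Theorem 1.3 are proved in §5, §6 and §7.

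## 2. Preliminaries of BKP Hierarchy and Fermionic Two-Point Functions

### 2.1. Formal series

Put $\zeta_i=z_i^2$ and $\Delta=\zeta_2-\zeta_1$, and give $\zeta_i$ degree one. Let $\mathcal K_n$ be the field of formal sums of homogeneous rational functions of $z_1,\dots,z_n$ with degrees bounded above. We write $O(d)$ for an element whose components have degree $\le d$. All identities hold in $\mathcal K_n[[\boldsymbol t]]$.

### 2.2. Affine coordinates

The affine coordinate $a_{n,m}$, $m>n\ge0$, is the coefficient of the Schur Q-function $Q_{(m,n)}$ in $\tau$. These numbers are arbitrary, and the other coefficients are Pfaffians in them [WY1, §2.4]. Give $a_{n,m}$ weight $n+m$. Then a correlator of weight $d$ is a weighted homogeneous polynomial of weight $d$ over $\mathbb Q$.

Let $\xi(\boldsymbol t,z)=\sum t_kz^k$ and $[z^{-1}]=(z^{-k}/k)_k$. Define
$$\psi(z)=e^{\xi(\boldsymbol t,z)}\frac{\tau(\boldsymbol t-2[z^{-1}])}{\tau(\boldsymbol t)},$$
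$$S(w,z)=\frac{w-z}{w+z}\,e^{\xi(\boldsymbol t,w)+\xi(\boldsymbol t,z)}\frac{\tau(\boldsymbol t-2[w^{-1}]-2[z^{-1}])}{\tau(\boldsymbol t)}.$$
The wave function satisfies the first Lax equation [DJKM]:
$$\partial_3\psi=\psi'''+6F_{11}\psi'.\tag{2.1}$$
By [WY1, §3], $S$ is twice the normalized expectation of the product $\phi(w)\phi(z)$ of neutral fermions. At $\boldsymbol t=0$ it equals $-4\widehat A$, where
$$\widehat A=-\frac{w-z}{4(w+z)}-\sum_{n,m>0}(-1)^{n+m}a_{n,m}w^{-n}z^{-m}-\frac12\sum_{n>0}(-1)^na_{n,0}(w^{-n}-z^{-n})$$
and $a_{m,n}=-a_{n,m}$. Thus $S|_{\boldsymbol t=0}-\frac{w-z}{w+z}$ is an arbitrary antisymmetric power series in $w^{-1},z^{-1}$.

### 2.3. The cycle formula in matrix form

The formula of Wang and Yang [WY1, Theorem 4.1] states that, for $n\ge2$ and $\boldsymbol t=0$,
$$\widehat W_n=-\sum_\sigma\sum_{\epsilon_1=1,\ \epsilon_i=\pm1}\epsilon_2\cdots\epsilon_n\prod_{i=1}^n\widehat A(\epsilon_{\sigma(i)}z_{\sigma(i)},-\epsilon_{\sigma(i+1)}z_{\sigma(i+1)}).$$
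Put
$$\mathbf S(w,z)=\begin{pmatrix}S(w,z)&S(w,-z)\\S(-w,z)&S(-w,-z)\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad K=\frac14\mathbf SJ.$$
At $\boldsymbol t=0$ the $(\epsilon,\epsilon')$ entry of $K$ is $\epsilon'\widehat A(\epsilon w,-\epsilon'z)$. Reversing a cycle and negating all signs matches the terms having $\epsilon_1=-1$ with those having $\epsilon_1=1$. Hence
$$\widehat W_n=-\frac12\sum_\sigma\operatorname{tr}\prod_{i=1}^nK(z_{\sigma(i)},z_{\sigma(i+1)}).\tag{2.2}$$
This holds for all $\boldsymbol t$. Indeed $\tau(\boldsymbol t+\cdot)/\tau(\boldsymbol t)$ is a tau-function over $\mathbb C[[\boldsymbol t]]$, and the exponential factors cancel in the trace.

The operator $\sum_kv^{-k}\partial_k$ inserts the field $-\frac12{:}\phi(-v)\phi(v){:}$ into an expectation. So Wick's theorem gives
$$\sum_kv^{-k}\partial_kS(w,z)=\frac14\big(S(w,v)S(-v,z)-S(w,-v)S(v,z)\big),\tag{2.3}$$
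where the right side is expanded at $v=\infty$. In matrix form this is $\sum_k v^{-k}\partial_kK(w,z)=K(w,v)K(v,z)$.

### 2.4. The first two flows

Write $f\wedge g=f(z_1)g(z_2)-g(z_1)f(z_2)$ and $\theta=\tau\psi$. From the definitions,
$$e^{-\xi(\boldsymbol t,v)}S(v,z)=\tau^{-1}\exp\big(-2v^{-1}\partial_1-\tfrac23v^{-3}\partial_3-\cdots\big)\theta(z).$$
The coefficients of $v^{-1}$ and $v^{-3}$ in (2.3) therefore read
$$\tau^2S'=-\theta\wedge\theta',\qquad \tau^2\partial_3S=-\theta\wedge\big(\tfrac23\theta'''+\tfrac13\partial_3\theta\big)+2\theta'\wedge\theta''.$$
Substituting $\theta=\tau\psi$ and using (2.1), we get
$$S'=-\psi\wedge\psi',\qquad\partial_3S=-\psi\wedge\psi'''+2\psi'\wedge\psi''-6F_{11}\psi\wedge\psi'.\tag{2.4}$$
Finally, Taylor expansion gives
$$S(z+\varepsilon,-z)=\frac{2z}\varepsilon+1+2\sum_kkt_kz^k+4W_1(z)+(\text{terms divisible by }\varepsilon).\tag{2.5}$$
In particular $S'(z,-z)=4N$ and $\partial_3S(z,-z)=4M$.

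## 3. Computation of the Fermionic Two-Point Function in a Moving Frame

### 3.1. The frame

Let
$$\Phi(z)=\begin{pmatrix}\psi(z)&\psi'(z)\\\psi(-z)&\psi'(-z)\end{pmatrix}.$$
By (2.4) and (2.5), $\det\Phi=-4N$, so $\Phi$ is invertible. In this section we *define* $L$ by $\mathbf S(z_1,z_2)=\Phi_1LJ\Phi_2^{\mathsf T}$ and name its entries as in (1.4). Equivalently,
$$S=Z\psi_1\psi_2+\big(\tfrac T2-Y\big)\psi_1\psi_2'-\big(\tfrac T2+Y\big)\psi_1'\psi_2+X\psi_1'\psi_2',\tag{3.1}$$
with coefficients even in each $z_i$. We have
$$K=N_2\Phi_1L\Phi_2^{-1},\qquad L(z_2,z_1)=\operatorname{adj}L(z_1,z_2),\tag{3.2}$$
where adj is the adjugate; the second identity is the antisymmetry of $S$. At $\boldsymbol t=0$, the entries of $\Delta\cdot L$ are power series in $z_1^{-1},z_2^{-1}$ up to a monomial factor.

**Lemma 3.1.** $\psi''=p\psi+r\psi'$ *and* $\psi'''=q\psi+s\psi'$.

*Proof.* Since $\Phi$ is invertible, the first relation holds with some even coefficients $p,r$. Differentiating $\det\Phi=-4N$ gives $r=N'/N$. By (2.4),
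$$S'''-\partial_3S+6F_{11}S'=-3\psi'\wedge\psi''.$$
At $(z,-z)$ this reads $4(N''-M+6F_{11}N)=-12pN$, which is the formula for $p$. One more differentiation gives the second relation. ∎

### 3.2. Derivatives of the two-point function

Say that a function of the form (3.1) *has matrix* $L$. By Lemma 3.1, the functions $\psi\wedge\psi'$, $\psi\wedge\psi''$, $\psi\wedge\psi'''$, $\psi'\wedge\psi''$ have the matrices
$$I,\qquad E_{02}=\begin{pmatrix}r_2&-\Delta p\\0&r_1\end{pmatrix},\qquad E_{03}=\begin{pmatrix}s_2&-\Delta q\\0&s_1\end{pmatrix},\qquad E_{12}=\begin{pmatrix}-p_1&0\\\Delta r&-p_2\end{pmatrix}.$$
Let $-R^{(k)}$ be the matrix of $\partial_kS$. By (2.3) and (2.4),
$$\sum_kv^{-k}R^{(k)}=-N(v)L(z_1,v)L(v,z_2),\qquad R^{(1)}=I,\tag{3.3}$$
$$R^{(3)}=E_{03}-2E_{12}+6F_{11}I=\begin{pmatrix}s_2+2p_1+6F_{11}&-\Delta q\\-2\Delta r&s_1+2p_2+6F_{11}\end{pmatrix}.\tag{3.4}$$
The matrices of $S''$ and $S'''$ are $-E_{02}$ and $-E_{03}-E_{12}$.

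Let $\langle A,B\rangle=\operatorname{tr}(\operatorname{adj}(A)B)$, so that $\langle A,A\rangle=2\det A$. For $n=2$, (2.2) says $\widehat W_2=-\frac1{16}\det\mathbf S$. Applying the Leibniz rule to this determinant, we obtain:

**Proposition 3.2.**
$$\frac{\widehat W_2}{N_1N_2}=-\det L,\qquad\frac{\partial_kW_2}{N_1N_2}=\langle L,R^{(k)}\rangle,\qquad\frac{W_2''}{N_1N_2}=\langle L,E_{02}\rangle-2,$$
$$\frac{W_2'''}{N_1N_2}=\langle L,E_{03}+E_{12}\rangle-3(r_1+r_2).$$

The case $k=3$ will be used often:
$$\frac{\partial_3W_2}{N_1N_2}=X\Delta q+Y\Delta(s-2p)-2Z\Delta r+\frac T2\operatorname{tr}R^{(3)}.\tag{3.5}$$

## 4. A Closed Formula for Connected Bosonic $N$-Point Functions

### 4.1. Proof of Theorem 1.1

Substituting (3.2) into (2.2) gives (1.4) for the matrix $L$ of §3. It remains to identify its entries, using Proposition 3.2.

The case $k=1$ gives $T=W_2'/(N_1N_2)$. The identities for $W_2''$ and $\widehat W_2$ are (1.1) and (1.3). Eliminating $E_{12}$ between the identities for $W_2'''$ and $\partial_3W_2$ gives (1.2).

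At $\boldsymbol t=0$ we have
$$p,s=\zeta+O(0),\qquad r=O(-1),\qquad \Delta q=O(-1),\qquad T=O(-2).$$
So the determinant $\Delta p\,\Delta s-\Delta q\,\Delta r$ of (1.1)–(1.2) has leading term $\Delta^2$ and is invertible. Cramer's rule and (1.3) give
$$X=\frac2\Delta+O(-2),\qquad Y=O(-2),\qquad Z=-\frac{\zeta_1+\zeta_2}\Delta+O(-1).\tag{4.1}$$
In particular $X$ is invertible, and the solution is unique. ∎

### 4.2. Recovering the affine coordinates

Set $\boldsymbol t=0$. Let $X_*,Y_*,Z_*$ be the values of $\Delta\cdot X$, $\Delta\cdot Y$, $\Delta\cdot Z$ at $z_1=z_2=z$. Since $S$ has no pole at $z_1=z_2$, (3.1) shows that $\chi=\psi'/\psi$ satisfies
$$X_*\chi^2-2Y_*\chi+Z_*=0.\tag{4.2}$$
It is the root with leading term $z$. Thus the low-order correlators determine
$$S_*=Z+\big(\tfrac T2-Y\big)\chi_2-\big(\tfrac T2+Y\big)\chi_1+X\chi_1\chi_2=\frac{S}{\psi_1\psi_2}.$$
Comparing with (2.5), we obtain the inverse of the formula of Wang and Yang.

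**Proposition 4.1.** *Write $S_*(z+\varepsilon,-z)=c(z)\varepsilon^{-1}(1+b(z)\varepsilon+\cdots)$. Then $\widehat A=-\frac14\psi_1\psi_2S_*$, where*
$$\frac{d\log\psi}{dz}=\frac{1+4W_1}{2z}-b(z),\qquad\psi(\infty)=1.$$

### 4.3. Proof of Theorem 1.2

In weight $d$ there are $\lceil d/2\rceil$ affine coordinates. There are equally many correlators (1.5); for odd $d\ge5$, the one repetition $F_{13k}$ is made up for by $F_{1111k}$. Each correlator is a linear form in the affine coordinates of weight $d$, plus a polynomial in those of smaller weight. So it suffices to show that these linear forms have no nonzero common zero.

By [Ma, III.8], $Q_{(m,n)}$ is the coefficient of $x^my^n$ in $\frac{x-y}{x+y}(e^{\xi(\boldsymbol t,x)+\xi(\boldsymbol t,y)}-1)$. Hence the coordinates of weight $d$ amount to a linear functional $\ell$ on the symmetric forms of degree $d$ that are divisible by $x+y$. The linear part of $F_{k_1\cdots k_n}$ is $\ell\big(\prod_i(x^{k_i}+y^{k_i})\big)$.

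Suppose the linear parts of (1.5) vanish. For even $d$, extend $\ell$ to all symmetric forms by $\ell(x^d+y^d)=0$. For odd $d$ this equality is the condition from $F_d$. Put $f(i)=\ell(x^iy^{d-i}+x^{d-i}y^i)$, so that $f(0)=0$ and $f(i)=f(d-i)$.

Let $d$ be even. The conditions from $F_{jk}$ give $f(j)=0$ for odd $j$. Those from $F_{11jk}$ then give $f(2)+2f(j+1)=0$ for odd $j\le d-3$. Taking $j=1$ first, we get $f=0$.

Let $d$ be odd. The conditions from $F_{ijk}$ with $i\in\{1,3\}$ are $f(i)+f(j)+f(k)=0$. Subtracting them gives $f(j+2)-f(j)=f(3)-f(1)$ for odd $j\le d-4$. Hence $f(j)=c(3j-d)$ for odd $j\le d-2$, with a constant $c$. This settles $d\le3$. For $d\ge5$ the condition from $F_{1111k}$ is
$$0=4f(1)+6f(2)+4f(3)+f(4)=6cd.$$
So $f=0$ again. ∎

## 5. Correlators of Order Three: Very General Tau-Functions

From now on everything is evaluated at $\boldsymbol t=0$. The second statement of Theorem 1.3(1) follows from Theorem 1.2. For the first, assume that the affine coordinates of $\tau$ are algebraically independent over $\mathbb Q$. Then so are the correlators (1.5).

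Let $\mathcal K^\circ\subset\mathcal K_2$ be the subfield generated by $\mathbb C((z_1^{-1}))$ and $\mathbb C((z_2^{-1}))$. By (3.3), it contains the entries of every $R^{(k)}$.

**Lemma 5.1.** *$X,Y,Z,T$ are algebraically independent over $\mathcal K^\circ$.*

*Proof.* By Proposition 3.2, the four series $(G_i)=(W_2,W_2',W_2'',\partial_3W_2)$ are polynomials in $X,Y,Z,T$ over $\mathcal K^\circ$. So it suffices to show that they are independent.

Otherwise take a relation $P(G)=0$ of least degree. After clearing denominators, its coefficients are built from finitely many power series in one of the variables $x_i=z_i^{-1}$. By minimality some $(\partial P/\partial G_i)(G)$ is nonzero. Let $c$ be its order of vanishing in $x_1,x_2$.

For $e>c$, the part of order $e+c$ in $P(G)=0$ is a linear equation with nonzero coefficient for the part of order $e$ in $G_i$. It expresses that part rationally through the lower parts of $G_i$, and through the parts of order $\le e+c$ of the other $G_j$ and of the one-variable series.

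Each $G_j$ is symmetric and odd in each variable, so it has $D^2/16+O(D)$ coefficients of order $\le D$. Therefore the coefficients of order $\le D$ of all four series have transcendence degree at most $3D^2/16+O(D)$ over $\mathbb Q$. By Theorem 1.2 it is $4D^2/16+O(D)$, a contradiction. ∎

**Lemma 5.2.** *The matrices $R^{(k)}$ span $\operatorname{Mat}_2(\mathcal K^\circ)$.*

*Proof.* Otherwise $\operatorname{tr}(R^{(k)}C)=0$ for all $k$ and some $C\ne0$. We may take the entries of $C$ to be finite sums of products of one-variable series. By (3.3),
$$\operatorname{tr}\big(L(z_1,v)L(v,z_2)C(z_1,z_2)\big)=0.$$
The matrix $(v^2-z_2^2)L(v,z_2)C(z_1,z_2)$ is a nonzero Laurent series in $z_2^{-1}$. The entries of its leading coefficient are finite sums of products of a series in $z_1$ and a series in $v$. This coefficient gives a linear relation among the entries of $L(z_1,v)$, contrary to Lemma 5.1. ∎

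*Proof of Theorem 1.3(1).* Let $\tilde\tau$ have the same correlators of order $\le3$, and hence the same $N$ and $r$. Equip $\operatorname{Mat}_2(\mathcal K^\circ)^2$ with the nondegenerate quadratic form $\det A-\det\tilde A$. Let $\mathcal V$ be the span of the pairs $(R^{(k)},\tilde R^{(k)})$. By Lemma 5.2, $\dim\mathcal V^\perp\le4$.

By Proposition 3.2, $(L,\tilde L)$ is an isotropic vector in $\mathcal V^\perp\otimes\mathcal K_2$. By Lemma 5.1, $\mathcal V^\perp$ has dimension four, and the coordinates of this vector in a basis of $\mathcal V^\perp$ are algebraically independent. So the form vanishes on $\mathcal V^\perp$, and $\mathcal V=\mathcal V^\perp$. This means that
$$\langle R^{(k)},R^{(l)}\rangle=\langle\tilde R^{(k)},\tilde R^{(l)}\rangle\quad\text{for all }k,l.$$
By (3.3), the two tau-functions have the same traces
$$\operatorname{tr}\big(L(z_1,v)L(v,z_2)L(z_2,w)L(w,z_1)\big).$$
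So they have the same $W_4$, and hence the same $p$ and $s$.

Now the case $k=l=3$ and (3.4) give $\Delta r\cdot\Delta(\tilde q-q)=0$. Here $\Delta r\ne0$, because $F_{111}\ne0$. Also
$$\tilde q-q=-\frac{\tilde N'''-N'''}{3N}\tag{5.1}$$
vanishes at infinity. Thus $\tilde N'''=N'''$, which means $\tilde F_{1111k}=F_{1111k}$ for all $k$. By Theorem 1.2, $\tilde\tau=\tau$. ∎

## 6. Correlators of Order Four: A Rigidity Theorem

### 6.1. An injectivity lemma

For a symmetric function $f$ of two variables, put
$$\mathcal Df=\sum_{\rm cyc}\frac{f(\zeta_2,\zeta_3)-f(\zeta_1,\zeta_3)}{\zeta_2-\zeta_1}=\sum_{\rm cyc}f(\zeta_1,\zeta_2)\Big(\frac1{\zeta_1-\zeta_3}+\frac1{\zeta_2-\zeta_3}\Big).$$

**Lemma 6.1.** *If $f$ is a symmetric Laurent polynomial, homogeneous of degree $\le0$, and $\mathcal Df=0$, then $f$ is constant.*

*Proof.* Setting $\zeta_1=\zeta_2=\zeta_3$ shows that $f(\zeta,\zeta)$ is constant. Subtract this constant. Setting $\zeta_1=\zeta_2=\zeta$ then gives $\partial_\zeta f(\zeta,\zeta_3)=2f(\zeta,\zeta_3)/(\zeta-\zeta_3)$. So $f=c(\zeta_3)(\zeta-\zeta_3)^2$. Symmetry makes $c$ constant, and the degree forces $c=0$. ∎

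### 6.2. The difference of two solutions

Let $\tau\ne\tilde\tau$ be as in Theorem 1.3(2). They share $N,p,r,s,T$. For other quantities write $\delta f=\tilde f-f$ and $\bar f=(\tilde f+f)/2$.

By (5.1) and Theorem 1.2, $g=\delta q$ is nonzero. Since $F_{11111}$ is shared, its leading monomial $g^\circ$ has degree $-m$ with $m\ge2$. Equations (1.1), (3.5) and (1.3) give
$$\begin{gathered}\delta X\,\Delta p+\delta Y\,\Delta r=0,\qquad\bar X\delta Z+\bar Z\delta X=2\bar Y\delta Y,\\ \delta X\,\Delta\bar q+\bar X\Delta g+\delta Y\,\Delta(s-2p)-2\delta Z\,\Delta r=0.\end{gathered}\tag{6.1}$$

**Proposition 6.2.** *The series $r$, $T$, $\bar Y$, $\Delta\bar q$ all vanish.*

*Proof.* Suppose not. Let $j\ge1$ be the largest integer such that
$$r=O(-j),\qquad T,\bar Y=O(-j-1),\qquad\Delta\bar q=O(1-j).$$
Denote the components of these degrees by $r^\circ$, $T^\circ$, $y/\Delta$, $\Delta q^\circ$, where $r^\circ,q^\circ$ are monomials. They are not all zero. Put
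$$\beta=\zeta_1+\zeta_2,\qquad\gamma=\frac{\Delta g^\circ}\Delta,\qquad\varrho=\frac{\Delta r^\circ}\Delta,\qquad\pi=\frac{\Delta q^\circ}\Delta.$$
Using (4.1), we read off from (6.1) the highest possible components
$$\delta X\approx-\frac{2\gamma\varrho}\Delta,\qquad\delta Y\approx\frac{2\gamma}\Delta,\qquad\delta Z\approx\frac{\gamma(2y-\beta\varrho)}\Delta.$$
Their degrees are $-m-j-3$, $-m-2$ and $-m-j-2$.

The average of (3.5) over $\tau,\tilde\tau$ shows in degree $-j$ that $2\pi-y+2\beta\varrho+\frac32\beta T^\circ$ is a Laurent polynomial. So $y$, like $T^\circ$, is a symmetric Laurent polynomial.

*Step 1: two equations.* Let $(e,f,k)$ run over the cyclic rotations of the oriented edges $(12,23,31)$. An edge as a subscript indicates the two arguments; for example $\Delta_{31}=\zeta_1-\zeta_3$. Differentiating (2.2) for $n=3$ gives
$$\frac{\partial_lW_3}{N_1N_2N_3}=\sum\operatorname{tr}\big(R^{(l)}_kL_eL_f\big).$$
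Split $L=\frac T2I+V$ and $R^{(3)}=\kappa I+B$, with $V,B$ traceless. Then $\delta\kappa=0$ and $\kappa=\frac32\beta+O(0)$. Since $W_3'$ and $\partial_3W_3$ are shared,
$$\sum\delta\operatorname{tr}(V_eV_f)=0,\tag{6.2}$$
$$\sum\Big[\kappa_k\,\delta\operatorname{tr}(V_eV_f)+\frac{T_e}2\delta\operatorname{tr}(B_kV_f)+\frac{T_f}2\delta\operatorname{tr}(B_kV_e)+\delta\operatorname{tr}(B_kV_eV_f)\Big]=0.\tag{6.3}$$

Identify a traceless matrix with its triple $(X,Y,Z)$, as in (1.4). The trace of a product of two is $2Y\hat Y-X\hat Z-Z\hat X$. The trace of a product of three is the determinant of the three triples. Componentwise,
$$\bar V\approx\frac{(2,\ y,\ -\beta)}\Delta,\qquad\bar B\approx\Delta\cdot(-2\varrho,\ \tfrac12,\ \pi),\qquad\delta B\approx\Delta\cdot(0,0,\gamma).$$
Keeping the highest possible degree in each expression gives
$$\delta\operatorname{tr}(V_eV_f)\approx\frac{2(\beta_e-\beta_f)(\gamma_e\varrho_e-\gamma_f\varrho_f)-4(\gamma_e-\gamma_f)(y_e-y_f)}{\Delta_e\Delta_f},\tag{6.4}$$
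$$\delta\operatorname{tr}(B_kV_e)\approx\frac{2\Delta_k(\gamma_e-\gamma_k)}{\Delta_e}\quad\text{(and likewise with $f$ for $e$)},\tag{6.5}$$
$$\begin{aligned}\delta\operatorname{tr}(B_kV_eV_f)\approx\frac{\Delta_k}{\Delta_e\Delta_f}\Big[&4\varrho_k(\gamma_e\beta_f-\gamma_f\beta_e)-(\beta_e+\beta_f)(\gamma_e\varrho_e-\gamma_f\varrho_f)\\&+2(\gamma_e-\gamma_k)y_e-2(\gamma_f-\gamma_k)y_f-4\pi_k(\gamma_e-\gamma_f)\Big].\end{aligned}\tag{6.6}$$
These give the component of degree $-m-j-3$ in (6.2) and the component of degree $-m-j-2$ in (6.3).

Let $G,H$ be the second divided differences of $g^\circ,r^\circ$ at $\zeta_1,\zeta_2,\zeta_3$. We shall use
$$\beta_e-\beta_f=\Delta_k,\qquad\gamma_e-\gamma_f=\Delta_kG,\qquad\varrho_e-\varrho_f=\Delta_kH,\qquad\sum\frac{\Delta_k^2}{\Delta_e\Delta_f}=3.$$

*Step 2: $r^\circ=0$.* Put $u_i=\zeta_i^{-1}$. Up to a nonzero constant, $G=u_1u_2u_3\,h_{m-1}(u_1,u_2,u_3)$, where $h_{m-1}$ is the complete symmetric polynomial. As $m\ge2$, it has an irreducible factor. This factor is not $u_i$ or $u_i-u_l$, because $h_{m-1}$ is nonzero at the coordinate vectors and at $(1,1,1)$.

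Suppose $r^\circ\ne0$. The factor cannot divide all three $\gamma_e$, nor all three $\varrho_e$, since each of them omits a different variable. So there is a point with distinct nonzero coordinates at which $G=0$, the common value $\gamma$ of the $\gamma_e$ is nonzero, and some $\varrho_e\ne0$.

At this point (6.2) and (6.4) give $6\gamma H=0$. Hence the $\varrho_e$ have a common value $\varrho\ne0$. Now (6.4) and (6.5) vanish, and the sum of (6.6) is $-12\gamma\varrho\ne0$. This contradicts (6.3).

*Step 3: the other components.* With $\varrho=0$, the sum of (6.4) is $-4G\,\mathcal Dy$. As $y$ has degree $-j<0$, Lemma 6.1 gives $y=0$.

In (6.3), the coefficient of $T^\circ_{12}$ is
$$G\Delta_{12}\Big(\frac{\Delta_{31}}{\Delta_{23}}-\frac{\Delta_{23}}{\Delta_{31}}\Big)=G\Delta_{12}^2\Big(\frac1{\zeta_1-\zeta_3}+\frac1{\zeta_2-\zeta_3}\Big).$$
The sum of (6.6) is
$$-4G\sum\frac{\pi_k\Delta_k^2}{\Delta_e\Delta_f}=-4G\sum\pi_k=-4G\,\mathcal D(q_1^\circ+q_2^\circ).$$
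Therefore $\mathcal D(\Delta^2T^\circ-4q_1^\circ-4q_2^\circ)=0$. The argument has degree $1-j\le0$, so it is constant by Lemma 6.1. Setting $\zeta_1=\zeta_2$ shows that $q^\circ$ is constant, and then $T^\circ=0$.

All four components vanish, which contradicts the choice of $j$. ∎

*Proof of Theorem 1.3(2).* Proposition 6.2 and (6.1) give $T=0$, $\delta X=\delta Z=0$ and $\tilde Y=-Y$. So $\tilde L=-\Lambda L\Lambda$ with $\Lambda=\operatorname{diag}(1,-1)$. By (1.4), $\tilde W_n=(-1)^nW_n$ for $n\ge2$. Together with $\tilde W_1=W_1$ and $\tilde W_3=W_3$, this is the assertion. ∎

## 7. Examples: Tau-Functions of Space Curves

### 7.1. The construction

Take a formal curve $P=(\alpha,\eta,\omega)$ with
$$\alpha\in\zeta+\mathbb C[[\zeta^{-1}]],\qquad\eta\in\zeta^{-1}\mathbb C[[\zeta^{-1}]],\qquad\omega\in-\tfrac12\zeta^2+\zeta\,\mathbb C[[\zeta^{-1}]].$$
With a dot for $d/d\zeta$, let
$$\chi=\frac{\dot\eta+\sqrt{\dot\eta^2-\dot\alpha\dot\omega}}{\dot\alpha}=z+\cdots,\qquad\Omega=\frac{\Delta\omega-(\chi_1+\chi_2)\Delta\eta+\chi_1\chi_2\Delta\alpha}\Delta.$$
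Put $x_i=z_i^{-1}$. Then $x_1^2x_2^2\Omega$ is a symmetric power series in $x_1,x_2$. It vanishes at $x_1=x_2$, since $\dot\alpha\chi^2-2\dot\eta\chi+\dot\omega=0$. So it is divisible by $(x_1-x_2)^2$, and
$$\Omega=-\tfrac12(z_1-z_2)^2\,\Theta(x_1,x_2)$$
for a symmetric power series $\Theta$ with constant term $1$.

Choose any symmetric $\lambda\in\mathbb C[[x_1^2,x_2^2]]$ with $\lambda(x,x)\Theta(x,-x)=1$. This is possible because $\Theta(x,-x)$ is even. Then $\lambda\Theta-1$ is divisible by $x_1+x_2$. By §2.2, there is a unique tau-function $\tau_{P,\lambda}$ with
$$S=\frac{z_1-z_2}{z_1+z_2}\lambda\Theta=\frac{2\lambda\Omega}\Delta.\tag{7.1}$$

### 7.2. Tau-functions with vanishing three-point function

**Theorem 7.1.** *A tau-function has $W_3|_{\boldsymbol t=0}=0$ if and only if, up to the exponential of a linear form, it is even in $\boldsymbol t$ or equal to some $\tau_{P,\lambda}$. If $\eta\neq0$ has leading degree $-m$, then $\tau_{P,\lambda}$ has a nonzero correlator of odd order $\ge5$ and weight $2m+3$, and none of smaller odd weight.*

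*Proof.* Formula (7.1) has the form (3.1), with $(1,\chi)$ in place of $(\psi,\psi')$, with $T=0$, and with $(X,Y,Z)$ proportional to $P_2-P_1$. By (2.2), $W_3$ is then a multiple of
$$\det(P_2-P_1,\ P_3-P_2,\ P_1-P_3)=0.$$
Even tau-functions clearly have $W_3=0$, and exponentials of linear forms do not change $W_3$.

Conversely, let $W_3=0$. Then $T=r=0$ and $q=-N'''/(3N)=O(-1)$. Put $\alpha=2p-s$. Equation (3.5) becomes $X\Delta q=Y\Delta\alpha$.

If $q=0$, then $Y=0$ and $L=-\Lambda L\Lambda$. So $W_n=0$ for all odd $n\ge3$, and $F$ is even up to a linear form.

If $q\ne0$, write $(X,Y,Z)=\mu\cdot(\Delta\alpha,\Delta q,U)$. By (1.4), $W_3=0$ says
$$\big((\alpha_2-\alpha_1)(q_3-q_2)-(\alpha_3-\alpha_2)(q_2-q_1)\big)\,(U_{12}+U_{23}+U_{31})=0.$$
The first factor is nonzero, since $q$ is not an affine function of $\alpha$. Hence each homogeneous component of $U$ has the form $\Delta f$ with $f$ rational, and homogeneity lets us take $f$ to be a monomial. So $U=\Delta\omega$, and $\omega=-\frac12\zeta^2+O(1)$ by (4.1).

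Take $P=(\alpha,q,\omega)$. By (4.2), the series $\chi$ attached to $P$ is $\psi'/\psi$. Thus (3.1) is (7.1) with $\lambda=\frac12\psi_1\psi_2\,\mu\Delta^2$. This $\lambda$ is a power series, because $\lambda\Theta$ is a specialization of $\tau$. Multiplying $\tau$ by the exponential of a suitable linear form makes $\psi$ even in $z$ and leaves $L$ and $\chi$ unchanged. Then $\lambda$ is even in each variable, as required.

For the last statement, consider the part of $\Omega$ that is odd under $(z_1,z_2)\mapsto(-z_1,-z_2)$. Its leading term is
$$z_1\dot\eta_2+z_2\dot\eta_1-(z_1+z_2)\frac{\Delta\eta}\Delta,$$
with $\eta$ replaced by its leading monomial. This behaves like $z_2\dot\eta_1$ as $z_2\to\infty$. So the odd part of $\lambda\Theta$ begins in order $2m+3$, with a nonzero polynomial that vanishes at $x_2=0$.

Consequently the affine coordinates and the correlators of smaller odd weight vanish. The part of $F$ of weight $2m+3$ specializes to this polynomial under $\boldsymbol t=-2[z_1^{-1}]-2[z_2^{-1}]$. A multiple of $t_{2m+3}$ specializes to a multiple of $x_1^{2m+3}+x_2^{2m+3}$, so that part of $F$ is not linear. Its terms have odd order, and $W_3=0$. Hence it contains a term of order $\ge5$. ∎

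*Proof of Theorem 1.3(3).* Take $\tau=\tau_{P,\lambda}$ with $\eta=\zeta^{-m}$ and $2m+3>d$. Let $\tilde\tau(\boldsymbol t)=e^{2\sum F_k(0)t_k}\tau(-\boldsymbol t)$, which is again a tau-function. The two differ only in the signs of their correlators of odd order $\ge3$. By Theorem 7.1 they agree in orders $\le4$ and in weights $\le d$, and they are distinct. ∎

**Example 7.2.** For $P=(\zeta,\zeta^{-1},-\zeta^2/2)$, the odd part of $\Theta$ begins with $\frac25\big((x_1+x_2)^5-x_1^5-x_2^5\big)$. So, for every admissible $\lambda$, the odd part of $\log\tau_{P,\lambda}$ begins with $t_5-\frac1{80}t_1^5$. It contains no cubic term in any weight.
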